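\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{rmk*}{Remark}
\DeclareMathOperator{\Span}{Span}

\title{A short proof of Bedert's theorem on unique sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A subset $A$ of a finite Abelian group $G$ has no unique sum if each element of $A+A$ arises from at least two different unordered pairs of elements of $A$. Bedert proved that a non-empty set of this kind has size at least $\omega(p)\log p$, where $p$ is the least prime factor of $|G|$ and $\omega(p)\to\infty$. We give a short, self-contained proof with $\omega(p)\gg(\log p)^{1/8}$. It uses a standard rectification lemma and a single random subset of $A$, and it involves no iteration. In a separate final section, we use the same lemma to shorten the proof by Hou and Yang of the bound $|A|\gg(\log p/\log\log p)^2$, and to extend that bound from $\mathbf{Z}/p\mathbf{Z}$ to general finite Abelian groups.
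\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $G$ be a finite Abelian group with at least three elements, and denote the least prime factor of its order by $p(G)$. A non-empty set $A\subset G$ \emph{has no unique sum} if for all $a,b\in A$, equal or not, one can find $c,d\in A$ with
$$a+b=c+d\qquad\text{and}\qquad\{c,d\}\neq\{a,b\}.$$
The whole group has this property, and the problem is to decide how small such a set can be.
\begin{definition}
We write $m(G)$ for the minimum of $|A|$ over all non-empty $A\subset G$ with no unique sum, and $m(p)$ for $m(\mathbf{Z}/p\mathbf{Z})$ when $p$ is an odd prime.
\end{definition}
Finding the order of magnitude of $m(p)$ is Problem 27 in Green's list \cite{green}. Logarithmic lower bounds for questions of this kind were obtained by Straus \cite{straus} and by Browkin, Divi\v{s} and Schinzel \cite{browkin}, and in general groups by Lev \cite{lev}. The first bound to grow faster than a logarithm was the main result of \cite{bedert}.
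\begin{theorem}[Bedert, \cite{bedert} Theorems 3 and 4]\label{bedertthm}
For every $G$ we have $m(G)\geqslant\omega(p(G))\log p(G)$, where $\omega$ is a function satisfying
$$\omega(x)\gg\frac{\sqrt{\log\log\log x}}{\log\log\log\log x}\qquad\text{as }x\to\infty.$$
\end{theorem}
Bedert also showed that $m(p)\ll(\log p)^2$. His proof of Theorem \ref{bedertthm} has three parts: a bound for the number of subset sums in terms of additive dimension, a compression argument for balanced sets, and a long density increment argument. Cao and Yuan \cite{cao} refined the increment and added an entropy argument to obtain $m(G)\gg\log p(G)\log\log p(G)$. For groups of prime order, the strongest bound we know of is the following.
\begin{theorem}[Hou--Yang, \cite{hou} Theorem 1.1]\label{houthm}
If $p\geqslant64$ is prime, then $m(p)\geqslant2^{-80}(\log p/\log\log p)^2$.
\end{theorem}
Hou and Yang work with the lattice of relations of a minimal set $A$ and eliminate its coordinates in $O(\log|A|)$ rounds. Each round needs a random sample analysed by a variance estimate, a forest of bounded diameter, and a separate treatment of blocks that have grown too large.
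\bigskip

The purpose of this paper is to prove Theorem \ref{bedertthm} with one random sample and a union bound. The argument gives the following stronger statement.
\begin{theorem}\label{mainthm}
There is an absolute constant $c>0$ such that
$$m(G)\geqslant c\,(\log p(G))^{9/8}$$
for every $G$. Thus Theorem \ref{bedertthm} holds with $\omega(x)=c(\log x)^{1/8}$.
\end{theorem}
The proof is contained in Sections 2--4 and relies on no result from the papers above. It does share ideas with them. Choosing a largest element in each of several rectifiable sets is a device from \cite[Section 5]{bedert}. Applying a determinant bound after writing $A$ in terms of few generators appears in \cite{cao,hou}, and Hou and Yang \cite{hou} find such generators by sampling. The new step is Proposition \ref{componentsprop}. It shows that once the sample captures all popular differences of $A$, the relations that remain are spread out enough for the same sample to capture one of them. This is what removes the need to iterate.

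Section 5 is not needed for Theorem \ref{mainthm}. There we follow the iterative strategy of \cite{hou} and show that, in our setting, it takes about a page and works in general groups.
\begin{theorem}\label{quadthm}
If $p(G)\geqslant3$, then $m(G)\gg(\log p(G)/\log\log p(G))^2$.
\end{theorem}

\section{Prerequisites}
Logarithms are natural unless a base is shown. All implied constants are absolute, and `large' means larger than an absolute constant.
\begin{definition}
For $S\subset G$ and an integer $h\geqslant1$, let
$$\Span_h(S)=\Big\{\sum_{s\in S}v_ss:\ v\in\mathbf{Z}^S,\ \|v\|_1\leqslant h\Big\},$$
where $\|v\|_1=\sum_s|v_s|$.
\end{definition}
If $X,Y$ are finite non-empty sets of integers, then $\max X+\max Y$ has only one representation in $X+Y$. The next lemma transfers this fact to $\Span_h(S)$. It is a form of the well-known rectification principle \cite{bilu,lev}, and we include the usual determinant proof; see \cite{leung} for more on determinants in unique sum problems.
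\begin{lemma}\label{rectlemma}
Suppose that $(4h)^{|S|}<p(G)$, and let $X_1,\dots,X_m$ be non-empty sets, each contained in a translate of $\Span_h(S)$. Then there are elements $x_i\in X_i$ such that for all $i,j$, possibly equal,
\begin{equation}\label{top}
c\in X_i,\quad d\in X_j,\quad c+d=x_i+x_j\quad\Longrightarrow\quad(c,d)=(x_i,x_j).
\end{equation}
\end{lemma}
\begin{proof}
The conclusion is unaffected by translating each $X_i$ separately, so assume that all of them lie in $\Span_h(S)$. Define $\pi:\mathbf{Z}^S\to G$ by $\pi(v)=\sum_sv_ss$, and let $W\subset\mathbf{R}^S$ be the real span of the vectors $r\in\ker\pi$ with $\|r\|_1\leqslant4h$.

We claim that $W\cap\mathbf{Z}^S\subset\ker\pi$. This is clear if $W=\{0\}$. Otherwise choose a basis $r_1,\dots,r_\ell$ of $W$ from among those vectors, and a non-zero $\ell\times\ell$ minor $\Delta$ of the matrix having them as rows. Then $|\Delta|\leqslant\prod_i\|r_i\|_1\leqslant(4h)^{|S|}<p(G)$, so $\Delta$ is coprime to $|G|$. If $v\in W\cap\mathbf{Z}^S$, Cramer's rule shows that $\Delta v$ is an integer combination of the $r_i$. Hence $\Delta\pi(v)=0$, and so $\pi(v)=0$.

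For each $g\in\Span_h(S)$, fix $v_g\in\pi^{-1}(g)$ with $\|v_g\|_1\leqslant h$ and let $\phi(g)$ be its image in $\mathbf{R}^S/W$. The claim shows that $\phi$ is injective. By the definition of $W$, a relation $a+b=c+d$ in $\Span_h(S)$ implies $\phi(a)+\phi(b)=\phi(c)+\phi(d)$. Order $\mathbf{R}^S/W$ lexicographically in any basis, and let $x_i$ maximise $\phi$ on $X_i$. Under the hypothesis of \eqref{top}, the inequalities $\phi(c)\leqslant\phi(x_i)$ and $\phi(d)\leqslant\phi(x_j)$ add up to an equality. So both are equalities, and $(c,d)=(x_i,x_j)$.
\end{proof}
\begin{cor}\label{spancor}
If $A$ has no unique sum and lies in a translate of $\Span_h(S)$, then $p(G)\leqslant(4h)^{|S|}$.
\end{cor}
\begin{proof}
Otherwise Lemma \ref{rectlemma}, with $m=1$ and $X_1=A$, makes $x_1+x_1$ a unique sum.
\end{proof}
The choice $S=A$, $h=1$ gives $p(G)\leqslant4^{|A|}$, which is the classical logarithmic bound up to a constant.
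\bigskip

\textbf{Outline of the proof.} Let $n=|A|$. We want to apply Corollary \ref{spancor} with far fewer than $n$ generators. In Section 3 we choose a small random set $S\subset A$ for which $S-S$ and $S+S-S$ contain the elements with many disjoint representations. In Section 4 we join two elements of $A$ when their difference lies in $S-S$, and show that this graph has few components. The set $S$, together with one vertex from each component, is then the required set of generators.

\section{A small subset represents all popular elements}
A random set is very likely to contain a member of any given large family of small disjoint sets. Katz and Trevisan \cite{katz} used this principle to study locally decodable codes. We need the following instance, which holds for an arbitrary set $A$.
\begin{lemma}\label{samplelemma}
Let $A\subset G$ have large size $n$, and put $k=\lceil n^{2/5}\rceil$. There is a set $S\subset A$ with $|S|\leqslant2n^{7/8}$ and the following properties.
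\begin{itemize}
\item[(i)] If $t\in G$ and $a+t\in A$ for at least $3k$ elements $a\in A$, then $t\in S-S$.
\item[(ii)] If $b\in A$ has $k$ representations $b=c+d-a$ for which the sets $\{a,c,d\}\subset A$ are pairwise disjoint, then $b\in S+S-S$.
\end{itemize}
\end{lemma}
\begin{proof}
In (i), the set $\{a,a+t\}$ meets $\{a',a'+t\}$ only if $a'\in\{a,a+t,a-t\}$, so we can greedily choose $k$ of these sets that are pairwise disjoint. There are at most $n^2$ elements $t$ as in (i), and at most $n$ elements $b$ as in (ii). For each of them we now have $k$ disjoint subsets of $A$ of size at most $3$, and it suffices that $S$ contains one of these subsets.

Put each element of $A$ in $S$ independently with probability $n^{-1/8}$. The probability that some $t$ or $b$ fails is at most
$$(n^2+n)\big(1-n^{-3/8}\big)^k\leqslant(n^2+n)\exp\big(-n^{1/40}\big)<\tfrac12.$$
By Markov's inequality, $|S|>2n^{7/8}$ with probability at most $\frac12$. So some $S$ meets all the requirements.
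\end{proof}

\section{Sets with no unique sum have few components}
Throughout this section, $A\subset G$ has no unique sum and $n=|A|$.
\begin{definition}
For $S\subset A$, let $\Gamma(S)$ be the graph with vertex set $A$ in which distinct $x,y$ are adjacent when $x-y\in S-S$.
\end{definition}
The set $S$ is a clique in $\Gamma(S)$. Also, a path has fewer than $n$ edges, so every component of $\Gamma(S)$ lies in a translate of $\Span_{2n}(S)$.
\begin{proposition}\label{componentsprop}
Let $n$ be large and let $k$ and $S$ be as in Lemma \ref{samplelemma}. If $(8n)^{|S|}<p(G)$, then $\Gamma(S)$ has fewer than $9k^2$ components.
\end{proposition}
\begin{proof}[Proof of Theorem \ref{mainthm} assuming Proposition \ref{componentsprop}]
We must show that $\log p(G)\ll n^{8/9}$. Since $p(G)\leqslant4^n$, we may assume that $n$ is large, and it is then enough to prove
\begin{equation}\label{goal}
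p(G)\leqslant(8n)^{3n^{7/8}}.
\end{equation}
Take $S$ from Lemma \ref{samplelemma}. If $p(G)\leqslant(8n)^{|S|}$, then \eqref{goal} holds. Otherwise, form $T$ by adding to $S$ one vertex from each component of $\Gamma(S)$. By Proposition \ref{componentsprop},
$$|T|\leqslant2n^{7/8}+9k^2\leqslant3n^{7/8}.$$
The graph $\Gamma(T)$ contains $\Gamma(S)$ and has $T$ as a clique, so it is connected. Hence $A$ lies in a translate of $\Span_{2n}(T)$, and Corollary \ref{spancor} gives \eqref{goal}.
\end{proof}
\begin{proof}[Proof of Proposition \ref{componentsprop}]
Let $X_1,\dots,X_m$ be the components of $\Gamma(S)$, and suppose that $m\geqslant9k^2$. Choose $x_i\in X_i$ by Lemma \ref{rectlemma} with $h=2n$. The clique $S$ meets at most one component, so we may assume that $X_1$ is disjoint from $S$. Put $b=x_1$. Every element of $A\cap(S+S-S)$ is equal or adjacent to an element of $S$, so
\begin{equation}\label{bout}
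b\notin S+S-S.
\end{equation}

Since $A$ has no unique sum, for each $i$ there are $c_i,d_i\in A$ with
$$b+x_i=c_i+d_i,\qquad\{c_i,d_i\}\neq\{b,x_i\}.$$
If the difference $b-c_i=d_i-x_i$ belonged to $S-S$, then we would have $c_i\in X_1$ and $d_i\in X_i$, and \eqref{top} would force $(c_i,d_i)=(b,x_i)$. The same applies with $c_i$ and $d_i$ exchanged. Therefore
\begin{equation}\label{unpopular}
b-c_i\notin S-S\qquad\text{and}\qquad b-d_i\notin S-S.
\end{equation}

Let $E_i=\{x_i,c_i,d_i\}$. We claim that each $u\in A$ lies in $E_i$ for at most $3k$ indices $i$. The $x_i$ are distinct, so $u=x_i$ for at most one index. Now put $t=b-u$. Whenever $u\in\{c_i,d_i\}$, we have $x_i+t\in A$, and $t\notin S-S$ by \eqref{unpopular}. By Lemma \ref{samplelemma}(i) this happens for fewer than $3k$ indices, which proves the claim.

It follows that each $E_i$ meets $E_j$ for at most $9k$ indices $j$, including $j=i$. We can therefore greedily choose at least $m/(9k)\geqslant k$ of the sets $E_i$ that are pairwise disjoint. Since $b=c_i+d_i-x_i$ for every $i$, Lemma \ref{samplelemma}(ii) gives $b\in S+S-S$, contrary to \eqref{bout}.
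\end{proof}
The proof of Theorem \ref{mainthm}, and so of Theorem \ref{bedertthm}, is now complete.

\section{Repeated sampling gives a near-quadratic bound}
We turn to Theorem \ref{quadthm}. The plan is that of Hou and Yang \cite{hou}: given a partition of $A$ into $m$ blocks, spend $O(\sqrt m)$ new generators to merge a fixed proportion of the blocks, while the coefficients grow by a constant factor. Lemma \ref{rectlemma} applies to blocks of any size, so we can work inside $G$ and need not treat large blocks separately.
\begin{proposition}\label{mergeprop}
Suppose that $A\subset G$ has no unique sum and is covered by $m$ translates of $\Span_h(S)$, where $(4h)^{|S|}<p(G)$. Then there is a set $S'\subset G$ with $|S'|\leqslant|S|+4\sqrt m$ such that $A$ is covered by at most $7m/8$ translates of $\Span_{7h}(S')$.
\end{proposition}
\begin{proof}[Proof of Theorem \ref{quadthm} assuming Proposition \ref{mergeprop}]
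Let $A$ have no unique sum, so that $n=|A|\geqslant2$. Cover $A$ by $n$ translates of $\Span_1(\emptyset)=\{0\}$, and apply Proposition \ref{mergeprop} for as long as its hypothesis holds. After $r$ steps, $A$ is covered by at most $(7/8)^rn$ translates of $\Span_{7^r}(S_r)$, where
$$|S_r|\leqslant4\sqrt n\sum_{j\geqslant0}(7/8)^{j/2}\leqslant64\sqrt n.$$
At least one translate is needed, so $7^r\leqslant(8/7)^{15r}\leqslant n^{15}$. The process therefore stops, and at that point $p(G)\leqslant(4n^{15})^{64\sqrt n}$. Thus $\log p(G)\ll\sqrt n\log n$. Either $n>(\log p(G))^2$ or $\log n\leqslant2\log\log p(G)$, and the theorem follows in both cases.
\end{proof}
The next lemma takes the place of the sampling lemmas in \cite[Section 3]{hou}.
\begin{lemma}\label{symlemma}
Write $[m]=\{1,\dots,m\}$, let $w:[m]^2\to[m]$ be symmetric, and put $q=\lceil\sqrt m\rceil$. There is a set $I\subset[m]$ with $|I|\leqslant2q$ such that at least $m/4$ indices $j$ satisfy $w(i,j)\in I$ for some $i\in I$.
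\end{lemma}
\begin{proof}
If there are an index $i$ and a set $V$ of size at most $q$ with $w(i,j)\in V$ for at least half of all $j$, take $I=V\cup\{i\}$. Otherwise let $I$ consist of independent uniformly random indices $i_1,\dots,i_q,l_1,\dots,l_q$. Fix $j$ and put $V_j=\{w(j,i_1),\dots,w(j,i_q)\}$. By assumption, each term of this list differs from all earlier terms with probability at least $\frac12$, so $\mathbf{E}|V_j|\geqslant q/2$. Given $V_j$, the probability that it contains one of $l_1,\dots,l_q$ is
$$1-\big(1-|V_j|/m\big)^q\geqslant1-e^{-|V_j|/q}\geqslant\frac{|V_j|}{2q},$$
because $m\leqslant q^2$ and $|V_j|\leqslant q$. As $w$ is symmetric, $j$ has the required property with probability at least $\frac14$. The lemma follows by linearity of expectation.
\end{proof}
\begin{proof}[Proof of Proposition \ref{mergeprop}]
After decreasing $m$ if necessary, partition $A$ into non-empty sets $X_i\subset g_i+\Span_h(S)$, $i\in[m]$, and choose $x_i\in X_i$ by Lemma \ref{rectlemma}. For each unordered pair $\{i,j\}$, with $i=j$ allowed, fix a different representation $x_i+x_j=c+d$ in $A$, say with $c\in X_z$ and $d\in X_w$. Then $\{z,w\}\neq\{i,j\}$ by \eqref{top}, and
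\begin{equation}\label{blockrelation}
g_i+g_j-g_z-g_w\in\Span_{4h}(S).
\end{equation}
Label $c$ and $d$ so that $z\notin\{i,j\}$ whenever this is possible. Apply Lemma \ref{symlemma} to the resulting symmetric function $w=w(i,j)$, and put $S'=S\cup\{g_i:i\in I\}$. Then $|S'|\leqslant|S|+4\sqrt m$.

Join distinct $j,j'\in[m]$ when $g_j-g_{j'}\in\Span_{6h}(S')$. We check that $j$ has a neighbour if $i$ and $w(i,j)$ both lie in $I$. If $z\notin\{i,j\}$, then \eqref{blockrelation} shows that $j$ is adjacent to $z$. Otherwise $\{z,w\}$ is a proper subset of $\{i,j\}$, so $i\neq j$ and $z=w\in\{i,j\}$. In that case \eqref{blockrelation} shows that $j$ is adjacent to $i$.

Hence at least $m/4$ vertices are not isolated. Take a proper two-colouring of a spanning tree of each component with more than one vertex, and discard a largest colour class in each. At most $7m/8$ vertices remain. Every discarded vertex $j$ has a remaining neighbour $j'$, and then $X_j\subset g_{j'}+\Span_{7h}(S')$. So the translates indexed by the remaining vertices cover $A$.
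\end{proof}
\begin{rmk*}
Theorem \ref{quadthm} is sharp up to the factor $(\log\log p(G))^2$, by the upper bound $m(p)\ll(\log p)^2$. For completeness we recall the sumset construction of \cite[Section 4]{bedert}, with a standard binary example in place of the smaller sets of Nedev \cite{nedev}.

For an odd prime $p$, let $B\subset\mathbf{Z}/p\mathbf{Z}$ consist of the residues $\pm y_j$, where $y_j=\lfloor p/2^j\rfloor$ and $0\leqslant j\leqslant\log_2p$. It contains $0$ and $\pm1$. We have $0=1+(-1)$, and $2y_j=y_{j-1}+\varepsilon_j$ with $\varepsilon_j\in\{0,-1\}$ for $j\geqslant1$. So every $b\in B$ satisfies $2b=u+v$ for some distinct $u,v\in B$.

The set $B+B$ has size $O((\log p)^2)$ and has no unique sum. Indeed, the terms of $(a+b)+(c+d)$ can be regrouped into a different pair unless three of them coincide. In the remaining case the sum has the form $2b+(b+d)$, which equals $(b+u)+(v+d)$. This is a different pair if we label $u,v$ so that $u\neq d$.
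\end{rmk*}

\begin{thebibliography}{99}
\bibitem{bedert} B. Bedert, \emph{On unique sums in Abelian groups}, Combinatorica \textbf{44} (2024), 269--298; arXiv:2303.15134.
\bibitem{bilu} Y. F. Bilu, V. F. Lev and I. Z. Ruzsa, \emph{Rectification principles in additive number theory}, Discrete Comput. Geom. \textbf{19} (1998), 343--353.
\bibitem{browkin} J. Browkin, B. Divi\v{s} and A. Schinzel, \emph{Addition of sequences in general fields}, Monatsh. Math. \textbf{82} (1976), 261--268.
\bibitem{cao} J.-L. Cao and Y. Yuan, \emph{A second-logarithm lower bound for sets with no unique sums}, preprint (2026), arXiv:2608.06728.
\bibitem{green} B. Green, \emph{100 open problems}, manuscript.
\bibitem{hou} J. Hou and K. Yang, \emph{A near-quadratic lower bound for sets with no unique sums}, preprint (2026), arXiv:2610.09349.
\bibitem{katz} J. Katz and L. Trevisan, \emph{On the efficiency of local decoding procedures for error-correcting codes}, Proc. 32nd ACM Symposium on Theory of Computing (2000), 80--86.
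\bibitem{leung} K. H. Leung and B. Schmidt, \emph{Unique sums and differences in finite Abelian groups}, J. Number Theory \textbf{233} (2022), 370--388.
\bibitem{lev} V. F. Lev, \emph{The rectifiability threshold in abelian groups}, Combinatorica \textbf{28} (2008), 491--497.
\bibitem{nedev} Z. Nedev, \emph{An algorithm for finding a nearly minimal balanced set in $\mathbb{F}_p$}, Math. Comp. \textbf{78} (2009), 2259--2267.
\bibitem{straus} E. G. Straus, \emph{Differences of residues (mod $p$)}, J. Number Theory \textbf{8} (1976), 40--42.
\end{thebibliography}
\end{document}
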